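\documentclass[10pt,a4paper]{article}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{proposition}{\bf Proposition}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {-3.25ex\@plus -1ex \@minus-.2ex}{-.5em}{\normalfont\bfseries}}
\makeatother

\newcommand\bList{\begin{list}{}{\leftmargin2.4em\labelwidth2em
  \labelsep.4em\topsep.4ex\itemsep-.2ex}}
\newcommand\eList{\end{list}}
\newcommand\R{\mathbb{R}}
\newcommand\SO{\mathrm{SO}}
\newcommand\Om{\Omega}
\newcommand\om{\omega}
\newcommand\ph{\varphi}

\title{\bf A reversibility proof of the Hamiltonization and integrability\\
of a heavy ball that rolls on a rotating surface of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider a heavy symmetric ball rolling without sliding on a surface of
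revolution that turns about its vertical axis with constant angular velocity
$\Om$. Dalla Via, Fass\`o and Sansonetto proved that, for every $\Om$, the
$\SO(3)\times\SO(2)$-reduced system is Hamiltonian for a rank-two Poisson
structure. They also proved that, under growth conditions on the profile, the
reduced dynamics is generically periodic and the unreduced one quasi-periodic.
We give a short proof of these results which never computes the reduced
equations. Its basis is that reflection in a meridian plane reverses the
dynamics, even if the surface rotates. This symmetry produces the two Routh
integrals and closes the reduced orbits, and conservation of the moving energy
then gives the Hamiltonian form. The growth conditions are replaced by a weaker
one, which is necessary and sufficient for the compactness of the levels of the
moving energy. We also recover the three families of reduced equilibria and
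their stability conditions.
\end{abstract}

\section{Introduction}

\subsection{Motivations.}
A heavy, dynamically symmetric ball that rolls on a surface of revolution is
one of the classical nonholonomic systems. We take the axis of the surface
vertical and let the surface turn about it with a constant angular velocity
$\Om$, possibly zero. The symmetry group $\SO(3)\times\SO(2)$ lowers the
dimension of the phase space from eight to four.

For $\Om=0$, Routh \cite{routh} found that two components of the velocity obey
a linear differential system in which the position along the meridian is the
independent variable. This gives two first integrals besides the energy.
Hermans \cite{hermans} and Zenkov \cite{zenkov} proved quasi-periodicity for
convex profiles. A rank-two Poisson structure for the reduced system was found
by Borisov, Mamaev and Kilin \cite{BMK} and was further studied in
\cite{ramos,FGS,BY}.

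For $\Om\neq0$ the constraint is affine and the energy is not conserved.
Routh's two integrals survive \cite{BMK}, and the role of the energy is taken
by the `moving energy' of Fass\`o and Sansonetto \cite{FS16} (see also
\cite{BMB}). On this basis, Dalla Via, Fass\`o and Sansonetto \cite{DFS}
obtained the following two results, which together we regard as the main
theorem of their paper.
\bList
\item[(A)] {\it For every profile and every $\Om$, the reduced system away from
the vertex of the surface is Hamiltonian with respect to a rank-two Poisson
tensor. The Hamiltonian is the moving energy and the Routh integrals are
Casimirs. On each symplectic leaf it is a natural Lagrangian system with one
degree of freedom.}
\item[(B)] {\it Suppose that the profile $f$ satisfies $f(r)/r^2\to+\infty$ as
$r\to+\infty$, or that $\Om=0$ and $f(r)\to+\infty$. Then the moving energy has
compact level sets. Except for equilibria and motions asymptotic to them, the
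reduced motions are periodic and their lifts are quasi-periodic on tori of
dimension at most three.}
\eList
They also determined the reduced equilibria and their stability within the
leaves.

The proof in \cite{DFS}, which is the only one we know for $\Om\neq0$, rests on
the explicit reduced vector field. This is derived from a general form of the
nonholonomic equations in quasi-velocities, through a computation of the
reaction forces and a passage to invariant polynomials. The first integrals are
checked on the resulting formulas. Periodicity then requires finding the
critical points of the three integrals by Lagrange multipliers, and a series of
estimates on the moving energy. Later work deals with the motions near the
vertex \cite{FS22} and with brackets for nonholonomic systems with gyroscopic
terms \cite{GMMP}.

Our purpose is to show that (A) and (B) follow, with none of these steps, from
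three elementary facts: the accelerations are quadratic in the velocities, a
reflection reverses the motions, and the reaction does no work relative to the
surface.

\subsection{Content and organization of the paper.}
Section 2 describes the system and its reversing symmetry.

In Section 3 we obtain the moving energy, as a sum of squares plus a potential,
and the Routh integrals. The key step is Proposition \ref{p:routh}: by
reversibility the time derivatives of Routh's two variables are odd in the
radial velocity, and an odd polynomial of degree two is the product of the
radial velocity and an affine function of the other variables. We have not
found this argument in the literature. Statement (B) follows, with a sharp
hypothesis (Propositions \ref{p:dyn}--\ref{p:compact}).

Section 4 proves (A) (Proposition \ref{p:ham}). Section 5 recovers the
equilibria and the stability conditions. It is the only place where explicit
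equations are needed, and these are derived in the Appendix. We do not revisit
the bifurcation diagrams and the study of the paraboloid in \cite{DFS}.

Several ingredients are not ours. The Newton--Euler equations are the starting
point of \cite{routh,BMK}, and so is the passage from a linear system to two
integrals. The idea of using the energy in the rotating frame is from
\cite{FS16,BMB}. That an orbit of a reversible system closes up if it meets the
fixed set twice is classical \cite{LR}, and as far as we recall it is used for
$\Om=0$ in \cite{hermans}. The reconstruction argument is that of
\cite{field,krupa,hermans}. All of them are proved below. Beyond standard
facts, we use only Whitney's theorem \cite{whitney}: {\it a smooth even
function of $\xi\in\R$ is a smooth function of $\xi^2$.}

\section{The system and its reduction}

\subsection{The system.}
We take the mass and the radius of the ball equal to one. Let $k>0$ be its
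moment of inertia, $\hat g>0$ the acceleration of gravity, $e$ the upward
vertical unit vector, and
$$
  \mu=\frac k{1+k}\,,\qquad \gamma=\frac{\hat g}{1+k}\,.
$$
As in \cite{DFS}, we assign the surface $\Sigma$ on which the center moves. The
center is at $q=(x,f(r))$, where $x\in\R^2$, $r=|x|$ and the profile
$f:\R\to\R$ is smooth and even. Let $n=n(x)$ be the downward unit normal to
$\Sigma$ and $F=\sqrt{1+f'^2}$, so that $e\cdot n=-1/F$. The point of contact
is $q+n$. (The bound on $f''$ that makes the supporting surface regular will
play no role.) A subscript $T$ denotes the component of a vector tangent to
$\Sigma$.

If $v=\dot q$ and $\om$ is the angular velocity of the ball in space, the
rolling constraint is
\begin{equation}\label{roll}
  v+\om\times n=\Om\,e\times(q+n)\,.
\end{equation}
By d'Alembert's principle the reaction annihilates the virtual velocities, which
satisfy $\delta q+\delta\om\times n=0$. It therefore consists of a force $R$
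and a torque $n\times R$, and
\begin{equation}\label{NE}
  \dot v=R-\hat g e\,,\qquad k\dot\om=n\times R\,.
\end{equation}
In terms of the velocities relative to the surface,
$$
  u=v-\Om\,e\times q\,,\qquad w=\om-\Om e\,,
$$
the constraint reads $u+w\times n=0$. Since $u$ is tangent to $\Sigma$, this
means that
\begin{equation}\label{w}
  w=\sigma n-n\times u\,,\qquad\text{where}\quad
  \sigma=\om_n+\Om/F\,,\quad \om_n=\om\cdot n\,.
\end{equation}
So the phase space is $M_8=M_5\times\SO(3)$, where
$M_5=\R^5\ni(x,\dot x,\om_n)$ and the second factor is the attitude of the
ball. Differentiating $u+w\times n=0$ and using \eqref{NE} gives
\begin{equation}\label{R}
  R+k^{-1}R_T=\hat g e+\Om\,e\times v-w\times\dot n\,.
\end{equation}
This determines $R$, so that \eqref{NE} defines a smooth vector field on $M_5$.
The vectors $v,\om,w,\dot n$ are linear in $(\dot x,\om_n,\Om)$, with
coefficients smooth in $x$. Hence \eqref{NE} and \eqref{R} show that
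\bList
\item[(Q)] {\it each component of $\dot v$ and $\dot\om$ is the sum of a smooth
function of $x$ and of a quadratic form in $(\dot x,\om_n,\Om)$ with
coefficients smooth in $x$.}
\eList

\subsection{The reduced system and its reversibility.}
The dynamics is invariant under $K=\SO(3)\times\SO(2)$, whose factors rotate
the ball about its center and the whole state about the axis. The reduced space
is $M_4=M_8/K=M_5/\SO(2)$. A pair of plane vectors is determined up to a
rotation by its scalar products and its determinant. Thus $M_4$ is embedded in
$\R^5$ by the functions
$$
  p_0=\tfrac12|\dot x|^2,\qquad p_1=\tfrac12r^2,\qquad p_2=x\cdot\dot x,\qquad
  p_3=e\cdot(q\times v),\qquad p_4=\om_n\,.
$$
Note that $\dot p_1=p_2$. We write $y=(p_3,p_4)$.

The action of $K$ is free except where $x=\dot x=0$. There $\om$ is vertical
and $R=\hat ge$, so the ball spins uniformly at the vertex. These states are
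reduced equilibria. We denote their complement in $M_4$ by $M_4^{\rm reg}$, and
by $M_4^\circ$ the subset $r>0$, which has global coordinates
$(p_1,p_2,p_3,p_4)$.

\begin{proposition}\label{p:rev}
Let $P$ be the reflection in a plane that contains the axis. If
$(q,\om,R)(t)$ solves \eqref{roll} and \eqref{NE}, then so does
$(Pq,P\om,PR)(-t)$, with the same $\Om$. Consequently, if $p(t)$ is a reduced
motion then so is $\rho\,p(-t)$, where
$$
  \rho(p_0,p_1,p_2,p_3,p_4)=(p_0,p_1,-p_2,p_3,p_4)\,.
$$
\end{proposition}

\begin{proof}
The transformation replaces $n,v,\dot v,\dot\om$ by
$Pn,-Pv,P\dot v,-P\dot\om$. Moreover $Pe=e$ and $Pa\times Pb=-P(a\times b)$. So
every term of the first equation in \eqref{NE} is multiplied by $P$, and every
term of the second one and of \eqref{roll} by $-P$. The same rules show that
$p_2$ changes sign and that the other $p_i$ do not.
\end{proof}

\section{Reduced and unreduced dynamics}

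\subsection{The first integrals.}
We begin with the moving energy.

\begin{proposition}\label{p:energy}
The following $K$-invariant function is a first integral:
\begin{equation}\label{E}
  E=\tfrac12|u|^2+\tfrac12\mu\sigma^2+\Phi(r)\,,\qquad
  \Phi(r)=\frac{\hat gf(r)-\frac12\Om^2r^2}{1+k}\,.
\end{equation}
\end{proposition}

\begin{proof}
By the constraint and \eqref{NE},
$$
  0=R\cdot(u+w\times n)=u\cdot(\dot v+\hat ge)+k\,w\cdot\dot w\,.
$$
Here $u\cdot\dot v=u\cdot\dot u+\Om\,u\cdot(e\times v)
=u\cdot\dot u-\Om^2x\cdot\dot x$ and $u\cdot e=\frac d{dt}f(r)$, while
$|w|^2=|u|^2+\sigma^2$ by \eqref{w}. So the right hand side is $(1+k)\dot E$.
\end{proof}

Expanding the squares shows that $E$ is the reduced moving energy of \cite{DFS}
plus the constant $\frac12\mu\Om^2$. We turn to the Routh integrals.

\begin{proposition}\label{p:routh}
There are a smooth $2\times2$ matrix $G(p_1)$ and a smooth vector $g(p_1)$,
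independent of $\Om$, such that in all of $M_5$
\begin{equation}\label{routh}
  \dot y=p_2\big(G(p_1)\,y+\Om\,g(p_1)\big)\,.
\end{equation}
\end{proposition}

\begin{proof}
By rotational invariance it suffices to consider states with $x=(\xi,0)$,
$\xi\in\R$. At these states $p_2=\xi\dot x_1$ and $p_3=\xi\dot x_2$. Since
$\dot p_3=e\cdot(q\times\dot v)$ and $\dot p_4=\dot\om\cdot n+\om\cdot\dot n$,
the vector $\dot y$ has the form described in (Q).

Apply Proposition \ref{p:rev} to the plane $x_2=0$. The transformation fixes
$\xi$, $\dot x_2$ and $p_4$, and changes the signs of $\dot x_1$ and $\dot y$.
So $\dot y$ is odd in $\dot x_1$, and (Q) leaves only three monomials:
$$
  \dot y=\dot x_1\big(\alpha(\xi)\,\dot x_2+\beta(\xi)\,p_4+\Om\,b(\xi)\big)\,,
$$
with smooth $\alpha,\beta,b:\R\to\R^2$.

At $\xi=0$ a quarter turn about the axis preserves $\dot y$ and changes the
sign of $\dot x_1\dot x_2$. Hence $\alpha(0)=0$, and
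$\dot y=\dot x_1(A(\xi)y+\Om\,b(\xi))$, where $A$ is the smooth matrix with
columns $\alpha/\xi$ and $\beta$. A half turn preserves $y$ and $\dot y$ and
changes the signs of $\xi$ and $\dot x_1$, so $A$ and $b$ are odd. By Whitney's
theorem, $A=\xi\,G(\xi^2/2)$ and $b=\xi\,g(\xi^2/2)$ with $G$ and $g$ smooth.
\end{proof}

For $j\in\R^2$ let $y_j(p_1)$ be the solution of the linear system
$$
  \frac{dy}{dp_1}=G(p_1)\,y+\Om\,g(p_1)\,,\qquad y(0)=j\,.
$$
It exists for all $p_1\ge0$ and has the form $y_j=Uj+y_0$, with $U(p_1)$ the
fundamental matrix. Since $\dot p_1=p_2$, equation \eqref{routh} says that the
smooth map
$$
  J=U(p_1)^{-1}\big(y-y_0(p_1)\big)
$$
is constant along every motion. Its components are the Routh integrals,
normalized as in \cite{DFS}, and the level set $J=j$ is given by $y=y_j(p_1)$.

\subsection{Reduced motions and their reconstruction.}
Reversibility also classifies the reduced motions, including those that pass
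through the vertex.

\begin{proposition}\label{p:dyn}
Consider a reduced motion that is neither an equilibrium nor periodic. In each
of the two directions of time, either $r\to+\infty$, or the motion exists for
all times and converges to an equilibrium.
\end{proposition}

\begin{proof}
If $p_2(t_0)=0$ then $\rho$ fixes $p(t_0)$, and so $p(t_0+t)=\rho\,p(t_0-t)$ by
Proposition \ref{p:rev} and uniqueness. If this happened at two times
$t_0<t_1$, the motion would exist for all times and would have period
$2(t_1-t_0)$. Hence $p_2=\dot p_1$ vanishes at most once, and $r$ has a limit
$r_*\in[0,+\infty]$ at each end of the interval of existence.

Suppose that $r_*$ is finite. By \eqref{E}, $u$ and $\sigma$ stay bounded. So
the motion exists for all times in that direction and has a nonempty, compact,
invariant limit set. On this set $p_1=r_*^2/2$, hence $p_2=\dot p_1=0$ and
$y=y_j(r_*^2/2)$, where $j$ is the value of $J$. Where $p_2=0$ the velocity $v$
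is horizontal and $\frac12|u|^2=p_0-\Om p_3+\Om^2p_1$, so the value of $E$
fixes $p_0$ too. The limit set is thus a single point, which is an equilibrium.
\end{proof}

A limit equilibrium lies in the same connected component of a level set of
$(E,J)$ as the motion. In a component without equilibria, therefore, every
motion is periodic or goes to infinity in both directions of time.

\begin{proposition}\label{p:rec}
Let $c\subset M_4^{\rm reg}$ be an equilibrium (resp.\ a periodic orbit). Its
preimage in $M_8$ is fibered by invariant tori of dimension two (resp.\ three),
on all of which the flow is conjugate to the same linear flow.
\end{proposition}

\begin{proof}
Let $\Psi_t$ be the flow in $M_8$, which commutes with $K$, and let $m$ be a
point over $c$. Suppose that $c$ is periodic with minimal period $T$. Then
$\Psi_T(m)=a\,m$ for some $a\in K$. The element $a$ belongs to a torus
$\mathbb T=\SO(2)\times\SO(2)\subset K$, so $a=\exp(T\eta)$ with $\eta$ in the
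Lie algebra of $\mathbb T$. The curve $m(\tau)=\exp(-\tau\eta)\Psi_\tau(m)$ is
$T$-periodic and covers $c$ once per period. As the action is free,
$(\tau,h)\mapsto h\,m(\tau)$ is a diffeomorphism from $(\R/T\mathbb Z)\times K$
onto the preimage of $c$. It turns the flow into
$$
  (\tau,h)\mapsto\big(\tau+t,\;h\exp(t\eta)\big)\,,
$$
which is linear on each of the tori $(\R/T\mathbb Z)\times h\mathbb T$.

If $c$ is an equilibrium, the vector field is tangent to the orbit $Km$. So
$\Psi_t(m)=\exp(t\eta)m$ for some $\eta$, which lies in the Lie algebra of such
a torus $\mathbb T$, and the same argument applies without $\tau$.
\end{proof}

The frequencies may be resonant, in which case the motions fill tori of lower
dimension.

\subsection{Compactness and quasi-periodicity.}
We can now prove (B).

\begin{proposition}\label{p:compact}
All level sets of $E$ in $M_4$ are compact if and only if
\begin{equation}\label{H}
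  \lim_{r\to+\infty}\big(\hat gf(r)-\tfrac12\Om^2r^2\big)=+\infty\,.
\end{equation}
In that case, every reduced motion is an equilibrium, or is periodic, or
converges to an equilibrium in both directions of time. The unreduced motions
over those of the first two types are quasi-periodic, with at most two and
three frequencies respectively.
\end{proposition}

\begin{proof}
Since $\SO(2)$ is compact we may work in $M_5$, which is parametrized by
$x\in\R^2$, $u\in T_q\Sigma$ and $\sigma\in\R$. By \eqref{E}, $E-\Phi$ is a
positive definite quadratic form in $(u,\sigma)$. So the level set $E=h$
projects onto $\{x:\Phi(|x|)\le h\}$, and is compact exactly when this set is.
This holds for all $h$ if and only if $\Phi\to+\infty$. The rest follows from
Propositions \ref{p:dyn} and \ref{p:rec}, and from the description in Section
2.2 of the motions with $x=\dot x=0$.
\end{proof}

\noindent{\it Remarks:} (i) Each of the two hypotheses in (B) implies
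\eqref{H}. It is suggested in \cite[Section 3.3]{DFS} that, if $\Om\ne0$,
superquadratic growth might also be necessary for the compactness of the levels
of $E$. For a given $\Om$ it is not: $f=\frac12br^2$ satisfies \eqref{H} when
$\hat gb>\Om^2$. Superquadratic growth is equivalent to the validity of
\eqref{H} for all $\Om$.

(ii) For any profile, \eqref{E} shows that the velocities are bounded as long
as $r$ is. Thus there is no blow-up at the vertex, in agreement with
\cite{FS22}.

\section{Hamiltonization of the reduced system}

We now prove (A). Let $X$ be the reduced vector field in $M_4^\circ$.

\begin{proposition}\label{p:ham}
For any profile and any $\Om$, the bivector
$$
  \Lambda=\frac{2p_1}{F^2}\;\partial_{p_2}\wedge
  \big(\partial_{p_1}+(Gy+\Om g)\cdot\partial_y\big)
$$
on $M_4^\circ$ has the following properties.
\bList
\item[i.] It is a Poisson tensor of rank two, and $J_1,J_2$ are Casimirs.
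\item[ii.] $X=\Lambda(dE,\cdot)$.
\item[iii.] On the leaf $J=j$, $X$ is the Lagrangian system with Lagrangian
$\frac12F^2\dot r^2-V_j(r)$, where
$$
  V_j(r)=\frac12\Big(\frac{p_3}r-\Om r\Big)^2
        +\frac\mu2\Big(p_4+\frac\Om F\Big)^2+\Phi(r)\,,
  \qquad (p_3,p_4)=y_j(r^2/2)\,.
$$
\eList
\end{proposition}

\begin{proof}
Let $s=\int_0^rF\,dr$ be the arc length along the meridian. Then
$(s,\dot s,J_1,J_2)$ are global coordinates in $M_4^\circ$. The components of
$u$ along the meridian and the parallel are $\dot s$ and $p_3/r-\Om r$, so that
$E=\frac12\dot s^2+V_J$. Since $E$ and $J$ are conserved,
$$
  \dot s\,\Big(\ddot s+\frac{dV_J}{ds}\Big)=0
$$
at every point of $M_4^\circ$. The second factor vanishes on the dense set
$\dot s\neq0$, hence everywhere. This proves iii., and shows that
$$
  X=\frac{\partial E}{\partial\dot s}\,\partial_s
   -\frac{\partial E}{\partial s}\,\partial_{\dot s}
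   =(\partial_{\dot s}\wedge\partial_s)(dE,\cdot)\,.
$$
The constant bivector $\partial_{\dot s}\wedge\partial_s$ is Poisson, has rank
two and has $J_1,J_2$ as Casimirs. It remains to see that it equals $\Lambda$.
From $p_2=r\dot s/F$, $dp_1/ds=r/F$ and $y=y_J(p_1)$ we get
$\partial_{\dot s}=\frac rF\partial_{p_2}$ and, up to a multiple of
$\partial_{p_2}$,
$\partial_s=\frac rF\big(\partial_{p_1}+(Gy+\Om g)\cdot\partial_y\big)$.
\end{proof}

\noindent{\it Remarks:} (i) $\Lambda$ is the tensor of \cite{DFS}, because
there too $G$ and $g$ are the coefficients of \eqref{routh}. They are written
out in the Appendix. The potential $V_j$ is that of \cite{DFS} plus
$\frac12\mu\Om^2$.

(ii) Under \eqref{H}, almost every reduced motion is periodic. Indeed $J_1=0$
at $r=0$, so a level set $J=j$ with $j_1\ne0$ lies in $M_4^\circ$. On it, by
Proposition \ref{p:compact}, a motion is periodic unless $E$ is a critical
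value of $V_j$. By the theorems of Sard and Fubini, the exceptional states have
measure zero.

\section{Reduced equilibria and their leafwise stability}

No state with $r=0$ and $\dot x\ne0$ is an equilibrium, so the equilibria in
$M_4^{\rm reg}$ belong to $M_4^\circ$. They are the states with $\dot s=0$ at a
critical point of $V_j$. Following \cite{DFS}, we call an equilibrium {\it
leafwise-stable} or {\it leafwise-unstable} according to its Lyapunov stability
within its leaf.

Let $\nu=p_3/r^2$ be the angular velocity of the center about the axis,
$\ph=\arctan f'$ the slope angle of the meridian and
$\kappa=d\ph/ds=f''/F^3$ its curvature. Let $D=d/ds$ along the curve
$y=y_j(p_1)$. By Proposition \ref{p:eq} in the Appendix,
\begin{gather}
  DV_j=(\gamma+\mu\nu\sigma)\sin\ph-r\nu(\nu-\mu\Om)\cos\ph\,,\label{DV}\\
  rD\nu=\mu\kappa\sigma-(2\nu-\mu\Om)\cos\ph\,,\qquad
  D\sigma=\nu\sin\ph-\kappa r(\nu-\Om)\,.\label{Dy}
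\end{gather}

\begin{proposition}\label{p:re}
The reduced equilibria on the parallel of radius $r>0$ are the states with
$\dot r=0$ in the following three families. Each is leafwise-stable if the
corresponding $S_i$ is positive, and leafwise-unstable if it is negative.
\bList
\item[\rm RE1.] $f'(r)=0$, $\nu=\mu\Om$ and $\om_n$ is arbitrary. Here
$S_1=\mu^2\Om^2+\gamma f''$.
\item[\rm RE2.] $f'(r)=0$, $\Om\neq0$, $\nu=0$ and $\om_n$ is arbitrary. Here
$S_2=\mu^2\Om^2+\big(\gamma+\mu^2\Om(\om_n+\Om)\big)f''$.
\item[\rm RE3.] $f'(r)\ne0$, $\nu\neq0$ is arbitrary and
$\om_n=\frac{r\nu}{\mu f'}-\frac\gamma{\mu\nu}
-\Om\big(\frac r{f'}+\frac1F\big)$. Here
$$
  S_3=\gamma^2f'f''+2\gamma F^2f'\nu^2
  +\big((1+\mu f'^2)rF^2+(1-\mu)r^2f'f''\big)\nu^4
  +\gamma\mu\Om(rf''-F^2f')\nu\,.
$$
\eList
\end{proposition}

\begin{proof}
If $f'=0$, then \eqref{DV} vanishes exactly when $\nu(\nu-\mu\Om)=0$. If
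$f'\ne0$, it vanishes exactly when $\nu\ne0$ and
\begin{equation}\label{sigma}
  \mu\sigma=r(\nu-\mu\Om)\cot\ph-\gamma/\nu\,.
\end{equation}
This gives the three families. By Proposition \ref{p:ham} an equilibrium is
leafwise-stable if $D^2V_j>0$ and leafwise-unstable if $D^2V_j<0$. Since
$Dr=\cos\ph$,
\begin{align*}
  D^2V_j={}&\kappa\big[(\gamma+\mu\nu\sigma)\cos\ph+r\nu(\nu-\mu\Om)\sin\ph\big]
   +\mu\nu\sin\ph\,D\sigma-\nu(\nu-\mu\Om)\cos^2\ph\\
  &+\big[\mu\sigma r^{-1}\sin\ph-(2\nu-\mu\Om)\cos\ph\big]\,rD\nu\,.
\end{align*}
For RE1 and RE2 we have $\ph=0$ and $2\nu-\mu\Om=\pm\mu\Om$, so \eqref{Dy} gives
$D^2V_j=\mu^2\Om^2+\big(\gamma+\mu\sigma(\mu\Om-\nu)\big)f''$. This is $S_1$ or
$S_2$.

For RE3, by \eqref{sigma}, the two square brackets equal
$r\nu(\nu-\mu\Om)/\sin\ph$ and $-\nu\cos\ph-\gamma\sin\ph/(r\nu)$. Inserting
\eqref{Dy} and \eqref{sigma}, and collecting the terms with $\kappa$, we get
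\begin{align*}
  D^2V_j={}&\kappa\Big((1-\mu)r\nu^2\sin\ph+\frac{\gamma\mu\Om\cos\ph}\nu
     +\frac{\gamma^2\sin\ph}{r\nu^2}\Big)\\
  &+\nu^2(\cos^2\ph+\mu\sin^2\ph)
     +\frac{\gamma(2\nu-\mu\Om)\sin\ph\cos\ph}{r\nu}\,.
\end{align*}
As $\cos\ph=1/F$ and $\sin\ph=f'/F$, this is $S_3/(r\nu^2F^4)$.
\end{proof}

\section{Conclusions}

It is observed in \cite{DFS} that the origin of $\Lambda$ for $\Om\ne0$ is
unclear. The present proof gives one explanation. Property (Q) and
reversibility foliate the reduced space by invariant surfaces. On each of them
the dynamics is a second order equation in one variable, and the moving energy
determines that equation.

When \eqref{H} fails, the level sets of $(E,J)$ may still be compact. We have
not addressed the conjecture of \cite{DFS} that any nonzero rotation of the
surface makes the motions bounded.

\section{Appendix: The reduced equations of motion}

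We use the notation of Section 5. Nothing in Sections 2--4 depends on the
following formulas.

\begin{proposition}\label{p:eq}
In $M_4^\circ$,
\begin{gather*}
  \ddot s=r\nu(\nu-\mu\Om)\cos\ph-(\gamma+\mu\nu\sigma)\sin\ph\,,\\
  \dot p_3=\mu r(\kappa\sigma+\Om\cos\ph)\,\dot s\,,\qquad
  \dot\sigma=\big(\nu\sin\ph-\kappa r(\nu-\Om)\big)\,\dot s\,.
\end{gather*}
\end{proposition}

\begin{proof}
If $b$ is tangent to $\Sigma$ then $(a\times b)_T=(a\cdot n)\,n\times b$. We
apply this to the tangential part of \eqref{R}, and also use
$\dot\om\cdot n=0$ and \eqref{w}. The result is
$$
  (\dot v)_T=-\gamma e_T-\mu\,n\times(\Om\cos\ph\;v+\sigma\dot n)\,,\qquad
  \dot\sigma=w\cdot\dot n=-(n\times u)\cdot\dot n\,.
$$
Let $e_s$ and $e_\theta$ be the unit tangents to the meridian and to the
parallel, so that $n\times e_s=-e_\theta$, $n\times e_\theta=e_s$ and
$e_T=\sin\ph\;e_s$. It suffices to substitute
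\begin{gather*}
  v=\dot s\,e_s+r\nu\,e_\theta\,,\qquad
  u=\dot s\,e_s+r(\nu-\Om)e_\theta\,,\qquad
  \dot n=\kappa\dot s\,e_s+\nu\sin\ph\;e_\theta\,,\\
  (\dot v)_T=(\ddot s-r\nu^2\cos\ph)\,e_s+(\dot p_3/r)\,e_\theta\,.\qedhere
\end{gather*}
\end{proof}

Since $p_4=\sigma-\Om\cos\ph$ and $p_2=r\dot s\cos\ph$, the coefficients of
\eqref{routh} are
$$
  G=\begin{pmatrix}0&\mu\kappa F\\ F(\sin\ph-\kappa r)/r^3&0\end{pmatrix},
  \qquad
  g=\begin{pmatrix}\mu(1+\kappa)\\ \kappa F(r+\sin\ph)/r\end{pmatrix},
$$
in agreement with \cite{DFS}.

\end{document}
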